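# Planetary Lagrangian Equations at Second Post-Newtonian Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relativistic planetary equations of Calura, Fortini and Montanari to second post-Newtonian (2PN) order. The equations are written in a form valid for any local conservative two-body Hamiltonian, and their 2PN coefficients are computed. Using them at this accuracy requires an equally accurate disturbing function. We find its orbital average in closed form for a nonspinning binary of any mass ratio and eccentricity in an arbitrary quadrupolar tidal field. This average was previously known through 1PN order. The 2PN term contains a logarithm and a dilogarithm.

## I. Introduction

Many problems of celestial mechanics reduce to two bodies and a weak disturbance. Lagrange's method treats them by letting the constants of the two-body orbit vary. It needs the brackets of the orbital elements, and the disturbing function expressed through the same elements. For a compact binary, both must include relativity.

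Calura, Fortini and Montanari [1] computed the brackets at 1PN order and suggested that higher orders could be treated likewise. Planetary equations have since been obtained for a test body around a black hole [2], and for planar binaries subject to radiation reaction [3]. The Delaunay form of the isolated problem is known through 4PN order [4,5].

The disturbing function has lagged behind. The example in [1] uses the Newtonian tidal potential. The 1PN corrections to the secular quadrupole coupling, often called cross terms, were completed by Kuntz, Serra and Trincherini [6]. Recent work by Arakida [7] and Will [8] is also at 1PN order, and [7] leaves 2PN order for the future. Test-mass results for circular orbits are given in [9]. Fourier amplitudes of the post-Newtonian moments have been studied for waveforms, as series or special integrals [10].

We supply both ingredients at 2PN order. Section III is the classical Jacobi–Delaunay construction, for which we claim no novelty. It leads to the explicit 2PN equations (15) and (16). The main result is the 2PN secular disturbing function, Eqs. (21) and (30)–(32).

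## II. Post-Keplerian solution

We set $G=m_1+m_2=1$, $\nu=m_1m_2$ and $\epsilon=1/c^2$, and take $\mathbf x=\mathbf r_2-\mathbf r_1$ in harmonic coordinates. Energies and angular momenta are per unit reduced mass. We abbreviate
$$s=1/r,\qquad \delta=4-7\nu,\qquad (p,q,t)_\nu=p+q\nu+t\nu^2 .$$
Solving the 2PN integrals of energy $E$ and angular momentum $h$ [11] for the velocities gives
$$
\begin{aligned}
\dot r^2={}&2E+2s-h^2s^2\\
&+\epsilon\big[-3(1-3\nu)E^2-(12-14\nu)Es-(10-5\nu)s^2+2(1-3\nu)Eh^2s^2+(8-3\nu)h^2s^3\big]\\
&+\epsilon^2\big[(4,-19,16)_\nu E^3+(18,-96,42)_\nu E^2s+(36,-127,36)_\nu Es^2+(26,-\tfrac{81}2,10)_\nu s^3\\
&\qquad-(3,-15,15)_\nu E^2h^2s^2-(16,-61,19)_\nu Eh^2s^3-(33,-\tfrac{75}4,6)_\nu h^2s^4+(0,\tfrac{15}4,-\tfrac14)_\nu h^4s^5\big],
\end{aligned}\tag{1}
$$
$$
\begin{aligned}
\dot\phi=hs^2\big\{1&-\epsilon[(1-3\nu)E+(4-2\nu)s]\\
&+\epsilon^2\big[(1,-\tfrac92,3)_\nu E^2+(4,-20,8)_\nu Es+(9,-\tfrac34,5)_\nu s^2-(0,\tfrac32,1)_\nu h^2s^3\big]\big\}.
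\end{aligned}\tag{2}
$$

As in [1], the turning points are $r=a(1\pm e)$, and $T$ is a time of periastron passage. The angle $\phi$ is measured from the ascending node and equals $\omega$ at $t=T$. The longitude of the node is $\Omega$ and the inclination is $\iota$. Put $j=\sqrt{1-e^2}$, $\gamma=\epsilon/a$, and
$$
\frac ra=\rho=1-e\cos u,\qquad \tan\frac f2=\sqrt{\frac{1+e}{1-e}}\tan\frac u2,\qquad w=\frac{e\sin u}{\rho}.\tag{3}
$$
Whenever $a$ is not displayed we scale it to 1. Then $w^2=-1+2s-j^2s^2$.

Write $\dot r=w/\tau$, with $\tau$ cubic in $s$, so that $dt=\rho\tau\,du$. Matching the six powers of $s$ in (1) gives
$$
aE=-\tfrac12+\gamma\frac{7-\nu}8+\gamma^2\Big[\frac{\delta}{2j^2}-\frac{(25,-7,1)_\nu}{16}\Big],\tag{4}
$$
$$
\frac{h^2}a=j^2+\gamma[6-\nu-(2-\nu)j^2]+\gamma^2\Big[\frac{4\delta}{j^2}+(-11,\tfrac{91}4,-1)_\nu+(4,-\tfrac{15}4,1)_\nu j^2\Big],\tag{5}
$$
$$
\begin{aligned}
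\tau=1+\tfrac\gamma2[1+2\nu+(8-3\nu)s]+\gamma^2\Big[&(-\tfrac18,-1,1)_\nu+\frac{\delta}{2j^2}+\Big((2,-\tfrac38,-\tfrac98)_\nu+\frac\delta{j^2}\Big)s\\
&+(\tfrac{15}2,-\tfrac{39}8,\tfrac18)_\nu s^2+(0,\tfrac{15}8,-\tfrac18)_\nu j^2s^3\Big].
\end{aligned}\tag{6}
$$
Angle brackets will denote averages over $u$. The inverse of the mean motion $n$ is
$$
N=\langle\rho\tau\rangle=1+\gamma\frac{9-\nu}2+\gamma^2\Big[\frac{(15,-11,-1)_\nu}8+\frac{15-6\nu}{2j}+\frac{3\delta}{2j^2}\Big].\tag{7}
$$

We integrate $d\phi/df=\rho^2\tau\dot\phi/j$ using $ds/df=-w/j$ and $dw/df=(j^2s-1)/j$. The result is
$$
\phi=\omega+(1+k)f+\frac wj\Big[\frac{\gamma\nu}2+\gamma^2(\pi_0+\pi_1s+\pi_2s^2)\Big],\qquad k=\frac{3\gamma}{j^2}+\gamma^2k_2,\tag{8}
$$
where
$$
k_2=\frac{33-18\nu}{4j^4}+\frac{9-6\nu}{4j^2},\qquad
\pi_0=\frac{(38,64,1)_\nu}{8j^2}+\frac{\nu(\nu-7)}8,
$$
$$
\pi_1=\frac{(2,36,1)_\nu}8,\qquad \pi_2=\frac{\nu(1-3\nu)j^2}8 .
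$$
This is a rearrangement of the known quasi-Keplerian solution [11].

The mean anomaly is $M=n(t-T)=u-[1-\gamma(8-3\nu)/2]\,e\sin u+O(\gamma^2)$. Define the uniformly advancing periastron $g=\omega+kM$, and set $\Delta=f-u+e\sin u$. Then $\phi-g=f+\theta$, with $\theta=\gamma\theta_1+\gamma^2\theta_2$ and
$$
\theta_1=\frac{3\Delta}{j^2}+\frac{\nu w}{2j},\qquad
\theta_2=k_2\Delta-\frac{3(8-3\nu)}{2j^2}\rho w+\frac wj(\pi_0+\pi_1s+\pi_2s^2).\tag{9}
$$

Finally, let $L$ be the sum of $h$ and the radial action. Damour and Schäfer [4] found
$$
L=\frac{1+\frac{15-\nu}4\epsilon E+\frac{(35,30,3)_\nu}{32}\epsilon^2E^2}{\sqrt{-2E}}+\frac\epsilon h\Big[3+\frac{15-6\nu}2\epsilon E\Big]+\frac{(35-10\nu)\epsilon^2}{4h^3}.\tag{10}
$$
In terms of the coordinate-independent quantities $J=h/L$ and $X=\epsilon/L^2$, Eqs. (4), (5) and (10) invert to
$$
\begin{aligned}
\frac a{L^2}&=1+X\Big(2-\frac6J\Big)+X^2\Big[-\frac{35-10\nu}{2J^3}+\frac{5+7\nu}{J^2}+\frac{15-6\nu}{2J}-4\Big],\\
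\frac{aj^2}{L^2}&=J^2+X[\nu-6+(2-\nu)J^2]+X^2\Big[-\frac{4\delta}{J^2}-1-\frac{59\nu}4+(12-6\nu)J-\frac{16-7\nu}4J^2\Big].
\end{aligned}\tag{11}
$$

## III. Lagrangian brackets at any order

Let $H_0(\mathbf x,\mathbf p)$ be any rotationally invariant Hamiltonian. Consider a family of bound noncircular orbits with $\sin\iota\neq0$ and with $p_r=0$ at periastron. Let $(a,e)$ be regular coordinates on the $(E,h)$ plane.

The 2PN motion is of this type after the contact transformation to ADM coordinates [12]. By rotation and time-reversal symmetry, that transformation preserves the time and direction of periastron. We may therefore keep the elements of Sec. II.

The brackets $[C_l,C_m]=\partial_l\mathbf x\cdot\partial_m\mathbf p-\partial_m\mathbf x\cdot\partial_l\mathbf p$ of the six elements are the components of
$$\Lambda=d\mathbf p\wedge d\mathbf x\big|_{t}=-\tfrac12\sum[C_l,C_m]\,dC_l\wedge dC_m .$$
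The unperturbed flow preserves $\Lambda$, so we evaluate it at periastron.

The periastron point $(\mathbf x_P,\mathbf p_P)$ depends on the elements both directly and through $t=T$. Hamilton's equations then give
$$d\mathbf p_P\wedge d\mathbf x_P=\Lambda+dT\wedge(\dot{\mathbf p}\cdot d\mathbf x-\dot{\mathbf x}\cdot d\mathbf p)=\Lambda-dT\wedge dE.$$
Since $p_r=0$ there, $\mathbf p_P\cdot d\mathbf x_P=h(d\omega+\cos\iota\,d\Omega)$. With $h_z=h\cos\iota$ we obtain, without approximation,
$$
\Lambda=dE\wedge d(-T)+dh\wedge d\omega+dh_z\wedge d\Omega .\tag{12}
$$
For $C=a$ or $e$, the nonzero brackets are therefore
$$
[C,T]=\frac{\partial E}{\partial C},\quad [C,\omega]=-\frac{\partial h}{\partial C},\quad [C,\Omega]=-\cos\iota\,\frac{\partial h}{\partial C},\quad [\Omega,\iota]=-h\sin\iota .\tag{13}
$$
Equations (4) and (5) make them explicit. One bracket, $[e,T]=\gamma^2e\delta/(aj^4)$, first appears at 2PN order.

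The radial action obeys $dE=n\,dL+nk\,dh$. Substituting $M=n(t-T)$ and $g=\omega+kM$, we find
$$
\Lambda=dL\wedge dM+dh\wedge dg+dh_z\wedge d\Omega .\tag{14}
$$
The terms proportional to $t-T$ cancel because $d(dE)=0$.

## IV. 2PN planetary Lagrangian equations

Add a perturbation $H_1$. By (12), the elements obey Hamilton's equations with Hamiltonian $H_1$ and momenta $E,h,h_z$. The chain rule gives
$$
\begin{aligned}
\dot a&=a_E\,\partial_TH_1-a_h\,\partial_\omega H_1,&
\dot e&=e_E\,\partial_TH_1-e_h\,\partial_\omega H_1,\\
\dot T&=-a_E\,\partial_aH_1-e_E\,\partial_eH_1,&
\dot\omega&=a_h\,\partial_aH_1+e_h\,\partial_eH_1+\frac{\cot\iota}h\,\partial_\iota H_1,\\
\dot\Omega&=-\frac{\partial_\iota H_1}{h\sin\iota},&
\dot\iota&=\frac{\partial_\Omega H_1-\cos\iota\,\partial_\omega H_1}{h\sin\iota}.
\end{aligned}\tag{15}
$$
Subscripts denote derivatives of $a(E,h)$ and $e(E,h)$. These equations are exact for every $H_0$ of Sec. III. For a non-Hamiltonian force $\mathbf F$ added to $\dot{\mathbf p}$, replace $\partial_CH_1$ by $-\mathbf F\cdot\partial_C\mathbf x$, with $\mathbf x$ the canonical position.

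Inverting the Jacobian of (4) and (5) gives
$$
\begin{aligned}
a_E&=2a^2\Big\{1+\gamma\frac{7-\nu}2+\gamma^2\Big[\frac{(23,-7,-1)_\nu}8+\frac{2\delta}{j^2}\Big]\Big\},\qquad a_h=\frac{2\gamma^2\delta\sqrt a}{j^3},\\
e_E&=\frac{aj^2}e\Big\{1+\gamma\frac{11-3\nu}2+\gamma^2\Big[\frac{(47,-15,-5)_\nu}8+\frac{(76,-147,4)_\nu}{4j^2}\Big]\Big\},\\
e_h&=-\frac j{e\sqrt a}\Big\{1+\frac\gamma2\Big[\frac{6-\nu}{j^2}+2-\nu\Big]\\
&\qquad\qquad+\frac{\gamma^2}8\Big[\frac{(156,-324,-1)_\nu}{j^4}+\frac{(-4,99,2)_\nu}{j^2}+(-4,3,-1)_\nu\Big]\Big\}.
\end{aligned}\tag{16}
$$
Without the $\gamma^2$ terms, these are the equations of [1].

The derivatives in (15) contain terms that grow with $t$, because $n$ and $k$ depend on $a$ and $e$. The variables of (14) avoid this:
$$
\begin{aligned}
\dot M&=n+\partial_LH_1,&\dot g&=nk+\partial_hH_1,&\dot\Omega&=\partial_{h_z}H_1,\\
\dot L&=-\partial_MH_1,&\dot h&=-\partial_gH_1,&\dot h_z&=-\partial_\Omega H_1 .
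\end{aligned}\tag{17}
$$

## V. 2PN disturbing function

### The coupling

In the freely falling, nonrotating frame of the binary, describe the external field by symmetric trace-free (STF) tensors $\mathcal E_{ij}(t)$ and $\mathcal B_{ij}(t)$. They are normalized by $g_{00}=-1-\epsilon\,\mathcal E_{ij}x^ix^j$ and $g_{0i}=\frac2{3c^3}[\mathbf x\times(\mathcal B\mathbf x)]_i$.

To linear order in these fields, the binary couples through its mass and current quadrupole moments [13]. Per unit reduced mass,
$$
H_1=\tfrac12\mathcal E_{ij}\mathcal I_{ij}+\tfrac23\epsilon\,\mathcal B_{ij}\mathcal J_{ij}.\tag{18}
$$
At this order $H_1$ is minus the perturbing Lagrangian evaluated on the unperturbed motion, so it can be computed in harmonic coordinates. The displacement of the centre of mass reacts back only at second order in the tide.

The moments are [14]
$$
\begin{aligned}
\mathcal I_{ij}&={\rm STF}\,[A_1x^ix^j+\epsilon A_2r^2v^iv^j+\epsilon A_3r\dot r\,x^iv^j],\\
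\mathcal J_{ij}&=(m_1-m_2)\,{\rm STF}\,(\mathbf x\times\mathbf v)^i\big\{x^j+\tfrac\epsilon{28}\big[(13-68\nu)v^2x^j+(54+60\nu)sx^j+5(1-2\nu)r\dot r\,v^j\big]\big\},
\end{aligned}\tag{19}
$$
with
$$
\begin{aligned}
A_1={}&1+\epsilon\big[\tfrac{29}{42}(1-3\nu)v^2-\tfrac17(5-8\nu)s\big]\\
&+\tfrac{\epsilon^2}{1512}\big[3(253,-1835,3545)_\nu v^4+2(2021,-5947,-4883)_\nu v^2s\\
&\qquad\quad-2(131,-907,1273)_\nu\dot r^2s-6(355,1906,-337)_\nu s^2\big],\\
A_2={}&\tfrac{11}{21}(1-3\nu)+\tfrac\epsilon{378}\big[2(742,-335,-985)_\nu s+3(41,-337,733)_\nu v^2+30(1,-5,5)_\nu\dot r^2\big],\\
A_3={}&-\tfrac47(1-3\nu)-\tfrac\epsilon{378}\big[(1085,-4057,-1463)_\nu s+12(13,-101,209)_\nu v^2\big].
\end{aligned}
$$

Let $K_{ij}$ be the symmetrized bracket in $\mathcal I_{ij}$, before its trace is removed. Take the $x,y$ axes in the orbital plane, and put $Z=r^2e^{2i\phi}$ and $\Gamma=(A_2+A_3/2)r^2\dot\phi$. Then
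$$
\begin{aligned}
K_{xx}+K_{yy}&=r^2[A_1+\epsilon(A_2v^2+A_3\dot r^2)],\\
K_{xx}-K_{yy}+2iK_{xy}&=[A_1+\epsilon(A_2+A_3)v^2]Z+i\epsilon\Gamma\dot Z .
\end{aligned}\tag{20}
$$

Suppose the tide varies slowly compared with $n$. A near-identity canonical transformation then replaces $H_1$ by its average over $M$ at fixed $g$, up to terms quadratic in the tide.

Let $\hat{\mathbf e}$ lie in the orbital plane at angle $g$ from the node, let $\hat{\mathbf h}$ be the orbit normal, and let $\hat{\mathbf q}=\hat{\mathbf h}\times\hat{\mathbf e}$. Symmetry under $M\to-M$ gives
$$
\boxed{\;\bar H_1=\tfrac14\big[-\mathcal E_{hh}Q_0+(\mathcal E_{ee}-\mathcal E_{qq})Q_2\big]+\tfrac23\epsilon\,(m_1-m_2)\,\mathcal B_{eh}Q_1 .\;}\tag{21}
$$
Here $Q_0$ is the time average of the first line of (20), and $Q_2$ is that of the second line multiplied by $e^{-2ig}$. The coefficient $Q_1$ is the time average of $r^2\dot\phi$ times the $\hat{\mathbf e}$ component of the braces in (19).

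### The integrands

From Sec. II,
$$v^2=2s-1+\gamma[1+2\nu+(6-7\nu)s-(10-5\nu)s^2+\nu j^2s^3]+O(\gamma^2),\qquad\dot r^2=w^2/\tau^2.$$
Multiplying the two square brackets of (20) by $\tau$ gives, respectively,
$$
\begin{aligned}
G_0&=1+\gamma\big[\alpha_0+\alpha_1s+\tfrac47(1-3\nu)j^2s^2\big]\\
&\quad+\tfrac{\gamma^2}{504}\big\{b+\big[(7290,-11061,2565)_\nu+(-312,1560,-2280)_\nu j^2\big]s^2+(718,-3401,1991)_\nu j^2s^3\big\},\\
G_2&=1+\gamma[\alpha_0+\alpha_1s]\\
&\quad+\tfrac{\gamma^2}{504}\big\{b+\big[(5562,-5589,1701)_\nu+40(1,-5,5)_\nu j^2\big]s^2+\tfrac13(22,3193,-1759)_\nu j^2s^3\big\}.
\end{aligned}\tag{22}
$$
In these expressions $\alpha_0=(41\nu-2)/14$, $\alpha_1=(64-59\nu)/14$, and
$$b=(348,-2433,2865)_\nu+\frac{252\delta}{j^2}+\Big[(-988,1601,-5141)_\nu+\frac{504\delta}{j^2}\Big]s .$$

Since $\langle\rho^3\rangle=(5-3j^2)/2$, $\langle\rho^2\rangle=(3-j^2)/2$ and $\langle\rho\rangle=1$, the first average is immediate:
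$$
\begin{aligned}
NQ_0=\langle\rho^3G_0\rangle={}&\frac{5-3j^2}2+\frac\gamma2\big[13+2\nu-(3+8\nu)j^2\big]\\
&+\frac{\gamma^2}4\Big[\frac{11\delta}{j^2}+(33,-82,16)_\nu+(3,8,-16)_\nu j^2\Big].
\end{aligned}\tag{23}
$$

### The averages needed for $Q_2$

Put $\beta=e/(1+j)$ and $z=\beta^2=(1-j)/(1+j)$. We use
$$
\begin{gathered}
\rho^2\cos2f=\tfrac32e^2-2e\cos u+(1-\tfrac12e^2)\cos2u,\qquad \rho^2\sin2f=j(\sin2u-2e\sin u),\\
\lambda\equiv f-u=2\sum_{l\ge1}\frac{\beta^l}l\sin lu,\qquad\langle e^{imf}\rangle=(-\beta)^m\quad(m\ge0).
\end{gathered}
$$
Define
$$
\begin{gathered}
U_m=\langle\rho^m\cos2f\rangle,\qquad V_m=\langle\rho^mw\sin2f\rangle,\qquad S_m=\langle\rho^m\Delta\sin2f\rangle,\\
W=\langle\rho^3w\Delta\cos2f\rangle,\qquad \mathcal F=\langle\rho^3\Delta^2\cos2f\rangle .
\end{gathered}
$$
Orthogonality, and integration by parts for $V_m$, give
$$
\begin{gathered}
U_0=z,\quad U_1=z(1+2j),\quad U_2=\tfrac32e^2,\quad U_3=\tfrac52e^2,\\
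V_0=-z,\qquad V_m=-\frac{2j}mU_{m-1}\quad(m\ge1),\\
S_2=-\tfrac12jz(5+8j+2j^2),\qquad S_3=-\tfrac1{12}jz(35+58j+21j^2),\\
W=\tfrac1{24}z(35+58j-34j^2-86j^3-21j^4).
\end{gathered}\tag{24}
$$

For $\mathcal F$ we need
$$\rho^3\cos2f=\tfrac52e^2-\tfrac54e(2+e^2)\cos u+(1+\tfrac12e^2)\cos2u-\tfrac14e(2-e^2)\cos3u,$$
together with $\langle\lambda^2\rangle=2\,{\rm Li}_2(z)$ and, for $m\ge1$,
$$\langle\lambda^2\cos mu\rangle=\beta^m\Big[2\sum_{l\ge1}\frac{z^l}{l(l+m)}-\sum_{l=1}^{m-1}\frac1{l(m-l)}\Big].$$
Partial fractions reduce the infinite sum to $-\ln(1-z)=\ln\frac{1+j}{2j}$ and a finite remainder.

Now expand $\Delta^2=(\lambda+e\sin u)^2$. Apart from the logarithm and dilogarithm, its three terms contribute
$$
\begin{aligned}
\lambda^2&:\ \ \tfrac1{12}(-75+89j+21j^2-31j^3)-\tfrac z{36}(20+7j-16j^2+7j^3),\\
2\lambda e\sin u&:\ \ (1-j)\big[\tfrac12(7-9j^2)+\tfrac z6(3-j^2)\big]-(1-j)^2\big[\tfrac14(7-3j^2)+\tfrac z{16}(1+j^2)\big],\\
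e^2\sin^2u&:\ \ \tfrac18e^2(7-9j^2).
\end{aligned}
$$
Adding everything,
$$
\begin{aligned}
\mathcal F(j)={}&5(1-j^2)\,{\rm Li}_2\Big(\frac{1-j}{1+j}\Big)+\frac{2j(15-25j^2+8j^4)}{3(1-j^2)}\ln\frac{1+j}{2j}\\
&+\frac{-539+481j+344j^2-776j^3+307j^4+279j^5}{144(1+j)} .
\end{aligned}\tag{25}
$$
This function is analytic at $j=1$, where $\mathcal F=-e^2+O(e^4)$. Dilogarithms arise in the same way in satellite theory [15].

The term $i\epsilon\Gamma\dot Z$ is integrated by parts. From (2) and (19),
$$\Gamma/j=\Gamma_0+\tfrac\gamma{756}\big[(1463,3017,823)_\nu s-60(1,-5,5)_\nu j^2s^2\big],$$
where $\Gamma_0=\frac5{21}(1-3\nu)+O(\gamma)$ is constant. Since $\dot g=nk$, the constant part contributes $-2\gamma kj\Gamma_0U_3$. The time averages of $is\dot Ze^{-2ig}$ and $is^2\dot Ze^{-2ig}$ are $-V_1$ and $-2V_0$ at leading order. The total is $\gamma^2P_\Gamma$, with
$$
P_\Gamma=-\frac{25}7(1-3\nu)\frac{e^2}j+\frac{j^2z}{378}\big[(1463,3017,823)_\nu-60(1,-5,5)_\nu j\big].\tag{26}
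$$

### Assembly

We have $NQ_2=\langle\rho^3G_2\cos(2f+2\theta)\rangle+\gamma^2P_\Gamma$. The coefficient of $\gamma$ is $\alpha_0U_3+\alpha_1U_2-6S_3/j^2-\nu V_3/j$.

The coefficient of $\gamma^2$ has three parts. The first collects the corrections to the amplitude, with $G_2^{(2)}$ the $\gamma^2$ coefficient in (22):
$$
\begin{aligned}
P_1&=\langle\rho^3G_2^{(2)}\cos2f\rangle+P_\Gamma-\frac6{j^2}(\alpha_0S_3+\alpha_1S_2)-\frac\nu j(\alpha_0V_3+\alpha_1V_2)\\
&=\frac{11e^2\delta}{4j^2}+\frac z4\Big[\frac{250-5\nu}j+(433,-35,4)_\nu+(168,-47,8)_\nu j+(11,9,13)_\nu j^2\Big].
\end{aligned}
$$
The other two come from $\theta_2$ and $\theta_1^2$:
$$
\begin{aligned}
P_2&=-2k_2S_3+\frac{3(8-3\nu)}{j^2}V_4-\frac2j(\pi_0V_3+\pi_1V_2+\pi_2V_1),\\
P_3&=-\frac{18\mathcal F}{j^4}-\frac{6\nu W}{j^3}+\frac{\nu^2}{2j^2}(U_3-2U_2+j^2U_1).
\end{aligned}
$$
Inserting (24) and using $e^2=z(1+j)^2$, we obtain
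$$
\begin{aligned}
NQ_2={}&\tfrac52e^2+\gamma\Big[(\tfrac{13}2+2\nu)e^2+\frac z{2j}(35+58j+21j^2)\Big]\\
&+\gamma^2\Big\{2\nu^2e^2-\frac{18\mathcal F}{j^4}+\frac z8\Big[\frac{385-280\nu}{j^3}+\frac{802-490\nu}{j^2}+\frac{924-100\nu}j\\
&\qquad\qquad+728+198\nu+(167+112\nu)j+(22+8\nu)j^2\Big]\Big\}.
\end{aligned}\tag{27}
$$

The current moment is needed only to relative 1PN order. Its $v^j$ term is integrated by parts using $d(r\dot r)/dt=s-1$. This gives
$$
\frac{NQ_1}h=\Big\langle\rho^2\Big[1+\frac\gamma{28}\big(15+54\nu+(80-62\nu)s\big)\Big]\cos(f+\gamma\theta_1)\Big\rangle-\frac{5\gamma}{56}(1-2\nu)e .\tag{28}
$$
The required averages are
$$
\langle\rho^2\cos f\rangle=-\tfrac32e,\quad \langle\rho\cos f\rangle=-e,\quad \langle\rho^2w\sin f\rangle=\tfrac12je,\quad \langle\rho^2\Delta\sin f\rangle=\frac{je(5+3j)}{4(1+j)} .
$$
Hence
$$
NQ_1=-\tfrac32he\Big\{1+\gamma\Big[\frac{5+\nu}2+\frac{5+3j}{2j(1+j)}\Big]\Big\}.\tag{29}
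$$

### Result

Divide (23), (27) and (29) by (7). Restore a factor $a^2$ in $Q_0$ and $Q_2$, and a factor $a$ in $Q_1/h$. Substituting (11) then gives the coefficients of (21):
$$
\begin{aligned}
\frac{Q_0}{L^4}={}&\frac{5-3J^2}2+X\Big[-\frac{30}J+\frac{57+3\nu}4+9J-\frac{3+13\nu}4J^2\Big]\\
&+X^2\Big[-\frac{25(7-2\nu)}{2J^3}+\frac{135}{J^2}-\frac{81+39\nu}{2J}-\frac{81-25\nu-11\nu^2}{16}-\frac{57-153\nu+29\nu^2}{16}J^2\Big],
\end{aligned}\tag{30}
$$
$$
\begin{aligned}
\frac{Q_2}{L^4}={}&\frac52(1-J^2)+X\Big[-\frac{25}{2J}+\frac{49}4+\frac92J-\frac{21}4J^2+\frac2{1+J}+\frac{3\nu}4(1-J^2)\Big]\\
&+X^2\Big[-\frac{18\mathcal F(J)}{J^4}+\frac{105-150\nu}{8J^3}-\frac{27}{2J^2}-\frac{72-107\nu}{4J}+\frac{7+41\nu}{16}+\frac{87-96\nu}8J\\
&\qquad\quad+\frac{1+31\nu}{16}J^2+\frac{20-\nu}{1+J}-\frac{12}{(1+J)^2}+\frac{11\nu^2}{16}(1-J^2)\Big],
\end{aligned}\tag{31}
$$
$$
Q_1=-\frac32hL^2\sqrt{1-J^2}\,\Big\{1+X\Big[\frac\nu2-\frac{7+3J}{2J(1+J)}\Big]\Big\}.\tag{32}
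$$
Equations (17) and (21), with these coefficients, are the secular planetary equations through order $c^{-4}$, to first order in the quadrupolar tide. No expansion in eccentricity or mass ratio has been made. The action $L$ is constant, and $Q_2$ vanishes at each order for circular orbits, as it must.

## VI. Application

### A distant third body

Take the Newtonian tide of a mass $m_3$, averaged over an outer orbit with elements $a_3,e_3$ in the reference plane. The electric part of (21) becomes
$$
\bar H_1=-\frac{m_3}{8a_3^3(1-e_3^2)^{3/2}}\big[(3\cos^2\iota-1)Q_0+3\sin^2\iota\,\cos2g\;Q_2\big].\tag{33}
$$
At order $X^0$ this is the von Zeipel–Lidov–Kozai Hamiltonian. At order $X$ it agrees with [6,7] for every $e$ and $\nu$. Specifically, the functions $F_0$ and $F_2$ in Eq. (23) of [7] equal $1/8$ and $-3/8$ times the coefficients of $X$ in (30) and (31). The $X^2$ terms are the new cross terms.

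### A test-mass check

The 2PN terms can be checked at $\nu=0$ without using (19). Set $c=1$, $R=r+1$ and $\mathcal E=\mathcal E_{ij}x^ix^j/r^2$. The static tidal perturbation of the Schwarzschild metric in Regge–Wheeler gauge is [16]
$$\delta g_{tt}=-\mathcal E(R-2)^2,\qquad\delta g_{RR}=-\mathcal ER^2,\qquad\delta g_{AB}=-\mathcal E(R^2-2)R^2\Omega_{AB}.$$
A slow time dependence adds $\delta g_{tR}=-\frac23\dot{\mathcal E}R^3$ at the order needed.

Averaging the perturbed point-particle Lagrangian replaces both $G_0$ and $G_2$ by
$$1+\gamma(6s-1)+\gamma^2\Big[\frac32+\frac2{j^2}+\Big(\frac4{j^2}-2\Big)s+\frac{25}2s^2+2j^2s^3\Big],$$
and replaces $P_\Gamma$ by $-10e^2/j$. Although these integrands differ from (22) and (26), they reproduce (23) and (27) at $\nu=0$.

### Precession resonance

Consider the coplanar geometry of [1]. Let $\mathcal E_{ij}=\mathcal T(\delta_{ij}-3d_id_j)$, where the unit vector $\mathbf d$ rotates in the orbital plane at rate $\omega_3$. Measuring $g$ from a fixed axis and putting $\psi=g-\omega_3t$, we have
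$$\bar H_1=-\tfrac14\mathcal T(Q_0+3Q_2\cos2\psi).$$

Near a circular orbit $Q_2=qI_r+O(I_r^2)$, where $I_r=L-h\propto e^2$ and $q=-L^{-1}\partial_JQ_2|_{J=1}$. With $\sigma=\frac34\mathcal Tq$, Eqs. (17) reduce to
$$\dot I_r=2\sigma I_r\sin2\psi,\qquad \dot\psi=D+\sigma\cos2\psi,\qquad D=nk-\omega_3-\tfrac14\mathcal T\,\partial_hQ_0 .$$
The circular orbit is thus unstable for $|D|<\sigma$, and its eccentricity grows at the rate $\sqrt{\sigma^2-D^2}$. From (31),
$$
\sigma=\frac{15}4\mathcal TL^3\Big[1-\frac{12-3\nu}{10}X+\frac{171-173\nu+11\nu^2}{40}X^2\Big].\tag{34}
$$
This is the 2PN half-width and maximum growth rate of the quadrupolar precession resonance discussed in [17].

### Nearly parabolic orbits

The expansion (31) requires small $k$, and so fails as $J\to0$ at fixed $X$. Its most singular terms can be summed to all orders.

Fix $h$, and assume the following about the unperturbed model:

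- $\dot r^2=\mathcal R(s,E)$ is continuously differentiable, with $\mathcal R(0,E)=2E+o(E)$ and $\partial_s\mathcal R(0,0)=2$.
- The periastron remains a simple zero of $\mathcal R$ at $E=0$, with $\mathcal R>0$ between it and $s=0$.
- $r^2\dot\phi$ is bounded.
- The two expressions in (20), divided by $r^2$ and $Z$, are bounded and tend to 1 as $s,E\to0$.

Let $E\to0^-$. The region $r<\eta a$ occupies a fraction $O(\eta^{3/2})$ of the period, and the integrand divided by $a^2$ is bounded there. Outside that region the radial motion tends to $\rho=1-\cos u$, $M=u-\sin u$. The angle swept outside is $O(a^{-1/2})$, so $\phi-\omega$ tends to its apastron value $(1+k)\pi$.

Therefore $\phi-g\to\pi+k(\pi-M)$. Letting $\eta\to0$ gives
$$
\frac{Q_0}{a^2}\to\frac52,\qquad
\frac{Q_2}{a^2}\to\frac1\pi\int_0^\pi(1-\cos u)^3\cos\big[2k(\pi-u+\sin u)\big]\,du .\tag{35}
$$
This holds for any mass ratio, with $k$ the exact periastron advance of the model. Its expansion is $\frac52-2k^2\big(\frac{5\pi^2}6-\frac{539}{144}\big)+O(k^4)$. With $k=3X/J^2$, this reproduces the term $-18X^2\mathcal F(0)/J^4$ of (31).

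## VII. Conclusions

We have carried the relativistic planetary equations to 2PN order and computed their secular disturbing function for a general quadrupolar tide. The result is exact in eccentricity and mass ratio, and it goes one post-Newtonian order beyond the known cross terms. Equations (15) and (35) hold at every order of the local conservative dynamics, under the stated assumptions.

Equation (21) is linear in the tide and treats $\mathcal E_{ij}$ and $\mathcal B_{ij}$ as given. It is therefore not the complete 2PN Hamiltonian of a triple. That also requires the relativistic outer orbit, the precession of the local frame, higher multipoles, and terms quadratic in the tide. The last can exceed the present corrections when the tide is strong. Spins, radiation reaction and the nonlocal 4PN tail are not included.
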